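\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qp}{\Q_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
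\newcommand{\h}{\mathrm{H}}
\newcommand{\hc}[1]{\mathrm{H}^{#1}_{\mathrm{c}}}
\newcommand{\crit}{h^{\mathrm{crit}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Parahoric classicality at arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG$ be a connected reductive group over $\Q$, and $Q$ a parabolic subgroup of $\cG_{/\Qp}$. Barrera Salazar and Williams showed that specialisation from $Q$-overconvergent to classical cohomology is bijective at non-critical slope. We extend this to all slopes. For every Shimura variety, every $p$ and $Q$, and every sufficiently regular weight, specialisation is surjective in the middle degree, and at each finite slope its kernel is the image of the theta operators. This gives a necessary and sufficient condition for non-criticality. For general groups with discrete series we prove two weaker lifting theorems, again with no bound on the slope. We also remove the quasi-split hypothesis from the numerical criterion, and prove that its bound is optimal.
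\end{abstract}

\section{Introduction}

\subsection{Context}
Let $\cG$ be a connected reductive group over $\Q$, let $G=\cG_{/\Qp}$, and let $Q\subset G$ be a parabolic subgroup. A dominant weight $\lambda$ gives two local systems on a locally symmetric space $S_K$ for $\cG$: an algebraic representation $V_\lambda^\vee$, and a module $\D_\lambda=\D_\lambda^Q$ of parahoric distributions. The first sees automorphic forms, and the second varies in $p$-adic families. They are linked by a specialisation map
\[
\rho_\lambda:\hc{\bullet}(S_K,\D_\lambda)\longrightarrow\hc{\bullet}(S_K,V_\lambda^\vee).
\]
A Hecke eigensystem $\phi$ is \emph{$Q$-non-critical} if $\rho_\lambda$ is bijective on generalised $\phi$-eigenspaces. For $G$ quasi-split, Barrera Salazar and Williams \cite[Thm.\ 4.4]{BW} prove that this holds if, for each simple root $\alpha$ outside the Levi of $Q$, the normalised slope of some $\phi(U_t)$ is less than
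\[
\crit(t,\alpha,\lambda)=-\big[\langle\lambda,\alpha^\vee\rangle+1\big]\,v_p(\alpha(t)).
\]
They expect this bound to be optimal \cite[\S4]{BW}.

\subsection{Critical slopes}
For modular forms, the criterion misses only the largest possible slope. In higher rank it misses much more. Take a unitary group that is $\GL_4$ at $p$, the parabolic with Levi $\GL_2\times\GL_2$, and $\lambda=(3k,2k,k,0)$ with $k\geq1$. The bound is $k+1$, whereas every form that is Steinberg at $p$ has slope $2k$. The criterion does not even show that such a form occurs in overconvergent cohomology.

Injectivity and surjectivity of $\rho_\lambda$ behave differently here. We will see that injectivity can fail as soon as the slope reaches the bound. Surjectivity, which is what lifts classical classes, needs no bound on the slope.

\subsection{Methods and results}
Let $\Delta$ and $\Delta_Q$ be the simple roots of $G$ and of the Levi of $Q$, over a splitting field. Call $\lambda$ \emph{regular} if $\langle\lambda,\alpha^\vee\rangle\geq1$ for all $\alpha\in\Delta$. Call it \emph{sufficiently regular} if moreover $\langle\lambda,\alpha^\vee\rangle\geq2$ whenever $\alpha$ lies in a factor of type $B_n$ or $C_n$, $n\geq2$. Our operators $U_t$ are not renormalised, so the theta operators $\Theta_\alpha:\D_{w_\alpha*\lambda}\to\D_\lambda$ are Hecke-equivariant. Following \cite{BW}, $\phi$ is \emph{interior} (resp.\ \emph{$Q$-strongly interior}) if it does not occur in the boundary cohomology of $V_\lambda^\vee$ (resp.\ $\D_\lambda$). Our main result is the following.

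\begin{thmx}\label{A}
Suppose $\cG$ underlies a Shimura datum of dimension $d$. Let $p$ and $Q$ be arbitrary, and let $\lambda$ be sufficiently regular.
\begin{itemize}
\item[(i)] The map $\rho_\lambda:\hc{d}(S_K,\D_\lambda)\to\hc{d}(S_K,V_\lambda^\vee)$ is surjective.
\item[(ii)] For every $\phi$ of finite slope, there is an exact sequence
\[
\bigoplus_{\alpha\in\Delta\setminus\Delta_Q}\hc{d}(S_K,\D_{w_\alpha*\lambda})_\phi\xrightarrow{\ \Theta\ }\hc{d}(S_K,\D_\lambda)_\phi\xrightarrow{\ \rho_\lambda\ }\hc{d}(S_K,V_\lambda^\vee)_\phi\longrightarrow0 .
\]
\item[(iii)] Suppose also that $\phi$ is interior and $Q$-strongly interior. Then $\phi$ is $Q$-non-critical if and only if $\Theta=0$ in (ii). If $Q$ is a Borel, this holds if and only if $\h^d(S_K,\D_{w_\alpha*\lambda})_\phi=0$ for all $\alpha\in\Delta$.
\end{itemize}
\end{thmx}

At non-critical slope, the first term in (ii) vanishes. In Corollary \ref{families} we deduce that classical $\phi$ as in (iii) vary in $Q$-families of full dimension, and we compute the dimension of the kernel of $\rho_\lambda$ from classical cohomology alone.

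The proof combines the parabolic BGG resolution with a vanishing theorem of Lan and Pan \cite{LP}. Their theorem is geometric, so it does not apply to groups such as $G_2$, $E_8$ or general $\mathrm{SO}(2a,b)$. For these we prove two results by other methods. Let $h_G$ be the largest Coxeter number of a simple factor of $G$.

\begin{thmx}\label{B}
Suppose $\cG^{\mathrm{der}}(\R)$ has discrete series, and put $d=\frac12\dim S_K$. Let $G$ be quasi-split, $Q$ a Borel, the level as in \S\ref{sec:families}, and $\lambda$ regular. Let $\phi$ be an eigensystem of any finite slope in the cuspidal cohomology of weight $\lambda$. Assume one of the following:
\begin{itemize}
\item[(a)] $\langle\lambda,\alpha^\vee\rangle\geq h_G-1$ for all $\alpha\in\Delta$;
\item[(b)] $\phi$ is essentially tempered at one prime $\ell\neq p$ where $\cG$ is split and $K$ is hyperspecial;
\item[(c)] $S_K$ is compact.
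\end{itemize}
Then $\phi$ occurs in $\hc{d}(S_K,\D_\lambda)$, and it lies on a component of the eigenvariety with the same dimension as weight space.
\end{thmx}

To prove this we deform along the walls where $\langle\,\cdot\,,\alpha^\vee\rangle$ is constant. This shows that the Euler characteristic of $\hc{\bullet}(S_K,\D_{w*\lambda})_\phi$ is monotone in $w$. The next result comes from the Ore property of Iwasawa algebras, and applies to every $Q$. Fix a norm on the weight lattice.

\begin{thmx}\label{C}
Suppose $\cG$ is semisimple and $\cG(\R)$ has discrete series. For any $p$, $Q$ and $K$, almost all classical classes lift, in the sense that
\[
\frac{\sum_{|\lambda|\leq x}\dim V_\lambda\cdot\dim\coker\rho_\lambda}{\sum_{|\lambda|\leq x}\dim V_\lambda\cdot\dim\hc{\bullet}(S_K,V_\lambda^\vee)}=O(1/x)\qquad\text{as }x\to\infty .
\]
\end{thmx}

Finally, we return to the numerical criterion.

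\begin{thmx}\label{D}
\begin{itemize}
\item[(i)] Let $\cG$, $p$, $Q$ and $\lambda$ be arbitrary, and let $\phi$ have finite slope. Suppose that for each $\alpha\in\Delta\setminus\Delta_Q$ there is $t\in T^+$ with
\[
v_p\big(\lambda(t)^{-1}\phi(U_t)\big)<\crit(t,\alpha,\lambda).
\]
Then $\phi$ is $Q$-non-critical.
\item[(ii)] The bound is optimal for every root system, parabolic, weight and root: even for classical $\phi$, one cannot allow equality at a single $\alpha$. (See Proposition \ref{sharp} for the precise statement.)
\end{itemize}
\end{thmx}

\subsection{A note on assumptions}
We assume $G$ quasi-split only in \S\ref{sec:families}, where we use the families of \cite{BW}. Regularity cannot be dropped from Theorem \ref{A}(i), by Example \ref{nonreg}. We use the operators $U_t$ with $t$ central in the Levi of $Q$, as in the examples of \cite[\S4.1]{BW}.

One would most like to know that $\rho_\lambda$ is surjective on every tempered cuspidal eigenspace, in the top degree in which it occurs, for every group and weight. We do not prove this. Without a Shimura variety we obtain only Theorems \ref{B} and \ref{C}, and without discrete series we prove no lifting theorem at critical slope.

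\subsection{Comparison to the literature}
For $\GL_2/\Q$, the sequence in Theorem \ref{A} is due to Pollack--Stevens \cite{PS} and Bella\"iche \cite{Bel}, after Coleman \cite{Col}. Bergdall--Hansen \cite{BH} study critical points for Hilbert modular forms. For groups compact at infinity the cohomology functor is exact; see Jones \cite{Jon} and Loeffler \cite{Loe}. For definite unitary groups, under Taylor--Wiles hypotheses, Breuil--Hellmann--Schraen \cite{BHS} describe the companion eigensystems through Galois representations. We use no Galois representations.

The deep input to Theorem \ref{A} is \cite{LP}, whose authors note that their results apply to local systems of infinite rank. Torsion vanishing theorems such as \cite{YZ} also control such local systems, but under residual hypotheses.

BGG resolutions in this setting appear in \cite{Jon,Urb,OS,BW}. Small slope criteria for arbitrary $G$ were known for Jacquet modules \cite{Eme} and for groups compact at infinity \cite{Loe}, and Theorem \ref{D}(i) was anticipated in \cite[\S1.4]{BW}.

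Euler characteristics were introduced into the subject by Urban \cite{Urb} (see also \cite{Gul}). His alternating formula places a cuspidal eigensystem in weight $w*\lambda$ for some $w$. The new point in Theorem \ref{B} is that one can take $w=1$. Lemma \ref{count} follows an idea of Fu \cite{Fu}, which builds on work of Ardakov--Wadsley \cite{AW}.

\section{Preliminaries and structure theory}

\subsection{Global notation}
Let $K_\infty\subset\cG(\R)$ be the product of the centre and a maximal compact subgroup. For $K=K^pJ\subset\cG(\bA_f)$ open compact, with $J\subset G(\Qp)$, put
\[
S_K=\cG(\Q)\backslash\cG(\bA)/KK_\infty^\circ .
\]
We always take $K$ sufficiently small. By this we mean that $K$ is neat, and that $\cG(\Q)\cap gKg^{-1}\subset\cG(\R)^\circ$ for all $g\in\cG(\bA_f)$. Let $Z(K)=Z_{\cG}(\Q)\cap K$. A right $J$-module $M$ on which $Z(K)$ acts trivially defines a local system on $S_K$. We write $\h^\bullet_?(M)=\h^\bullet_?(S_K,M)$, where $?\in\{\varnothing,\mathrm c,\partial\}$ indicates usual, compactly supported or boundary cohomology.

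\subsection{Root data at $p$}
Let $L/\Qp$ be a finite extension splitting $G$, which we enlarge when necessary. Write $Q=L_QN_Q$, with opposite parabolic $Q^-=L_QN_Q^-$. Over $L$, choose a maximal torus $T\subset L_Q$ and a Borel $T\subset B\subset Q$. Let $R\supset R^+\supset\Delta\supset\Delta_Q$ be the resulting sets of roots, and let $\fg$ and $\fq^-$ be the Lie algebras over $L$. The Weyl group $W$ has simple reflections $w_\alpha$ and length function $l$. Put
\[
w*\mu=w(\mu+\rho)-\rho,\qquad W^Q=\{w\in W:w^{-1}\Delta_Q\subset R^+\}.
\]
A \emph{weight} is an algebraic character of $T$ trivial on $Z(K)$. For $\lambda$ dominant, $V_\lambda$ is the representation of $G$ of highest weight $\lambda$. Similarly $V_\mu^{L_Q}$ is defined when $\mu$ is dominant for $L_Q$, for example when $\mu=w*\lambda$ with $w\in W^Q$.

\subsection{The Hecke algebra}
We assume that $J=N_0^-L_0N_0$, where the factors are the intersections of $J$ with $N_Q^-$, $L_Q$ and $N_Q$. The parahoric $J_Q$ of \cite{BW} is an example. Let $T^+$ be the monoid of central $t\in L_Q(\Qp)$ with
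\[
t^{-1}N_0t\subset N_0\quad\text{and}\quad tN_0^-t^{-1}\subset N_0^- .
\]
For $t,t'\in T^+$ we have $JtJt'J=Jtt'J$, and $v_p(\beta(t))\leq0$ for all $\beta\in R^+$. Let $T^{++}$ be the subset where $v_p(\alpha(t))<0$ for all $\alpha\in\Delta\setminus\Delta_Q$, and let $\Sigma=JT^+J$.

\begin{lemma}\label{weyl}
Let $\lambda$ be dominant, and let $w=w_{\alpha_1}\cdots w_{\alpha_k}\in W^Q$ be a reduced expression with $k\geq1$. Then $\alpha_1\notin\Delta_Q$, and for $t\in T^+$ we have
\[
v_p\big((w*\lambda)(t)\big)\geq v_p(\lambda(t))+\crit(t,\alpha_1,\lambda).
\]
Equality holds if $k=1$. The inequality is strict if $k\geq2$ and $t\in T^{++}$.
\end{lemma}
\begin{proof}
The roots $\gamma_j=w_{\alpha_1}\cdots w_{\alpha_{j-1}}\alpha_j$ are the positive roots made negative by $w^{-1}$, so none is a root of $L_Q$. Now use $\lambda-w*\lambda=\sum_j(\langle\lambda,\alpha_j^\vee\rangle+1)\gamma_j$.
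\end{proof}

Let $\cH$ be the tensor product of $L[T^+]$ with the spherical Hecke algebras $\cH_\ell$ at the primes $\ell\ne p$ where $K$ is hyperspecial. It acts on the cohomology of right $\Sigma$-modules, with $t$ acting as $U_t=[JtJ]$. For an eigensystem $\phi:\cH\to L$, a subscript $\phi$ denotes the generalised eigenspace. We say $\phi$ has \emph{finite slope} if $\phi(U_t)\neq0$ for all $t\in T^+$.

We use Borel--Serre complexes as in \cite[\S4.2]{Urb} and \cite[\S2.1]{Han}. Thus $\h^\bullet_?(M)$ is the cohomology of a bounded complex with terms $M^{r_i}$. The differentials are matrices over $\Z[J]$, and $U_t$ is induced by matrices $\widetilde U_t$ over $\Z[JtJ]$. These matrices do not depend on $M$.

\section{Parahoric overconvergent cohomology}

\subsection{Parahoric distributions}\label{sec:dist}
Let $\Omega=Q^-(\Qp)J$, which is open in $G(\Qp)$ and satisfies $\Omega\Sigma\subset\Omega$. Put $X=Q^-(\Qp)\backslash\Omega\cong N_0$. For $\mu$ dominant for $L_Q$, define
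\[
\A_\mu=\big\{f:\Omega\to V_\mu^{L_Q}\text{ locally analytic}:\ f(qg)=q\cdot f(g)\text{ for }q\in Q^-(\Qp)\big\}\cong C^{\mathrm{la}}\big(N_0,V_\mu^{L_Q}\big).
\]
The monoid $\Sigma$ acts by right translation. The strong dual $\D_\mu$ is a Fr\'echet space and a right $\Sigma$-module. For $\lambda$ dominant, the functions that extend algebraically to $G$ form a copy of $V_\lambda$ in $\A_\lambda$. Dualising gives $\rho_\lambda$.

For $J=J_Q$ these are the modules $\D_\mu^Q$ of \cite{BW}. The operator called $U_t$ there is $\mu(\zeta(t))^{-1}U_t$ here, where $\zeta$ is a homomorphism with $\zeta(t)t^{-1}\in T(\Z_p)$; see \cite[\S3.4]{BW}.

\subsection{Slopes}
\begin{lemma}\label{riesz}
Let $\phi$ have finite slope. Then $\h^i_?(\D_\mu)_\phi$ is finite-dimensional. Moreover, $H\mapsto H_\phi$ is exact on the $\cH$-modules obtained from the groups $\h^i_?(\D_\mu)$ by taking kernels, cokernels and extensions.
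\end{lemma}
\begin{proof}
Choose a $J$-stable lattice $\mathfrak l\subset\mathrm{Lie}\,G(\Qp)$. For $s\gg0$, let $A_s\subset\A_\mu$ be the Banach space of $\exp(p^s\mathfrak l)$-analytic vectors. These spaces are $J$-stable, their union is $\A_\mu$, and the inclusions $A_s\subset A_{s+1}$ are compact. Up to a bounded shift in $s$, lying in $A_s$ means being analytic on balls of radius $p^{-s}$ in $\log N_0$. So a large power $t$ of any element of $T^{++}$ maps $A_{s+1}$ into $A_s$ for all $s\gg0$.

Riesz theory for compact Fr\'echet spaces \cite[\S2.3]{Urb} therefore applies to $\widetilde U_t$. It splits $\h^i_?(\D_\mu)$ into a finite-dimensional part on which $U_t-\phi(U_t)$ is nilpotent, and a part on which it is bijective. Such splittings are functorial, and pass to kernels, cokernels and extensions.
\end{proof}

\begin{lemma}\label{slope}
If $v_p(\phi(U_t))<v_p(\mu(t))$ for some $t\in T^+$, then $\h^\bullet_?(\D_\mu)_\phi=0$.
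\end{lemma}
\begin{proof}
On $C^{\mathrm{la}}(N_0,V_\mu^{L_Q})$, the operator $\mu(t)^{-n}t^n$ sends $f$ to $y\mapsto f(t^{-n}yt^n)$. On $\log N_0$ these substitutions are linear maps of uniformly bounded norm, so every $f$ has bounded orbit. Since $J$ is compact, the Banach--Steinhaus theorem shows that the operators $\mu(t)^{-n}g$, for $n\geq0$ and $g\in Jt^nJ$, are equicontinuous on $\A_\mu$. Hence they are equicontinuous on $\D_\mu$, and so are their $\Z$-linear combinations. These include the entries of $\mu(t)^{-n}\widetilde U_t^n$.

Put $a=\phi(U_t)$, so that $|\mu(t)/a|<1$. Then $\sum_{n\geq0}a^{-n-1}\widetilde U_t^n$ converges pointwise and inverts $a-\widetilde U_t$.
\end{proof}

\subsection{The BGG spectral sequence}
\begin{proposition}\label{bgg}
Let $\lambda$ be dominant and let $\phi$ have finite slope. There is a spectral sequence
\[
E_1^{-j,i}=\bigoplus_{w\in W^Q,\ l(w)=j}\h^i_?(\D_{w*\lambda})_\phi\ \Longrightarrow\ \h_?^{i-j}(V_\lambda^\vee)_\phi
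\]
with edge map $\rho_\lambda$. The differential $E_1^{-1,i}\to E_1^{0,i}$ is induced by continuous $\Sigma$-equivariant maps $\Theta_\alpha:\D_{w_\alpha*\lambda}\to\D_\lambda$, for $\alpha\in\Delta\setminus\Delta_Q$.
\end{proposition}
\begin{proof}
The relative Koszul complex $U(\fg)\otimes_{U(\fq^-)}\big(\wedge^j(\fg/\fq^-)\otimes V_\lambda^\vee\big)$ resolves $V_\lambda^\vee$. Its direct summand with the infinitesimal character of $V_\lambda^\vee$ is the parabolic BGG resolution \cite{Lep,RC}, whose $j$th term is
\[
\bigoplus_{w\in W^Q,\ l(w)=j}U(\fg)\otimes_{U(\fq^-)}\big(V_{w*\lambda}^{L_Q}\big)^\vee .
\]
Apply the left exact functor $\Hom_{(\fg,Q^-)}(-,C^{\mathrm{la}}(\Omega,L))$, where the action is by left translation. The Koszul complex becomes the locally analytic de Rham complex of $X$, tensored with $V_\lambda$. The Poincar\'e lemma holds for germs and $X$ is profinite, so this resolves $V_\lambda\otimes C^\infty(X,L)$. Passing to the summand gives an exact sequence
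\[
0\to V_\lambda\otimes C^\infty(X,L)\to\A_\lambda\to\bigoplus_{l(w)=1}\A_{w*\lambda}\to\bigoplus_{l(w)=2}\A_{w*\lambda}\to\cdots .
\]
Its terms have compact type, so the maps are strict and the dual sequence is exact. By Lemma \ref{riesz} we obtain a spectral sequence with the stated $E_1$ page, converging to the $\phi$-part of the cohomology of $(V_\lambda\otimes C^\infty(X,L))'$.

This last module surjects onto $V_\lambda^\vee$, with kernel $M$ dual to $V_\lambda\otimes(C^\infty(X,L)/L)$. Let $t\in T^{++}$. Each element of $C^\infty(X,L)/L$ is killed by all of $Jt^nJ$ for $n\gg0$. So on $M^{r_i}$, the operator $\widetilde U_t$ is the transpose of a locally nilpotent operator. Thus $U_t-\phi(U_t)$ is bijective on $\h^\bullet_?(M)$, which identifies the abutment.
\end{proof}

\section{Classicality theorems}

\subsection{The numerical criterion and its optimality}

\begin{proof}[Proof of Theorem \ref{D}(i)]
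Let $1\neq w\in W^Q$. By Lemma \ref{weyl} and the hypothesis for the root $\alpha_1$, there is $t$ with $v_p(\phi(U_t))<v_p((w*\lambda)(t))$. By Lemma \ref{slope}, only the column $j=0$ of Proposition \ref{bgg} can be non-zero.
\end{proof}

Now let $H$ be any split semisimple group, $Q_1$ a standard parabolic, $\lambda_1$ a dominant weight, and $\alpha\notin\Delta_{Q_1}$ a simple root. Let $F$ be an imaginary quadratic field in which $p$ splits, and let $\cG=\mathrm{Res}_{F/\Q}H$. Then $G=H\times H$. We place the given data at the first prime above $p$, taking $Q=Q_1\times H$, $J=J_Q$ and $\lambda=(\lambda_1,\lambda_2)$.

\begin{proposition}\label{sharp}
Let $\lambda_2$ be dominant and far enough from the walls, in terms of $\lambda_1$. For some $K^p$ there is an eigensystem $\phi$ in $\hc{\bullet}(V_\lambda^\vee)$ which is not $Q$-non-critical, and which satisfies
\[
v_p\big(\lambda(t)^{-1}\phi(U_t)\big)=\crit(t,\alpha,\lambda)\qquad\text{for all }t\in T^+ .
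\]
\end{proposition}
Taking $t$ with $v_p(\alpha(t))=0$, we see that $\phi$ satisfies the hypothesis of Theorem \ref{D}(i) at every root other than $\alpha$.

\begin{proof}
Put $\mu=w_\alpha*\lambda$. Let $\mathcal T\subset\mathcal B\subset\cG$ be the torus and Borel over $\Q$ that give $T$ and the opposite Borel $B^-$ at $p$. As $\cO_F^\times$ is finite, there is a smooth character $\chi$ of $\mathcal T(\bA_f)$, unramified at $p$, which equals $\mu^{-1}$ on $\mathcal T(\Q)$. The character $b\mapsto\chi(b)\mu(b_p)$ factors through a compact group, so $v_p(\chi(t))=-v_p(\mu(t))$ for $t\in T(\Qp)$.

Let $I(\chi)$ be the unnormalised smooth induction of $\chi$ from $\mathcal B(\bA_f)$ to $\cG(\bA_f)$. For small $K^p$, choose a pure tensor $\varphi\in I(\chi)^K$ with $\varphi(1)=1$, whose component at $p$ is supported on $\Omega=B^-(\Qp)J$. We have
\[
(U_t\varphi)(g)=\sum_{n\in t^{-1}N_0t\backslash N_0}\varphi(gn^{-1}t^{-1}).
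\]
At $p$ this is again supported on $\Omega$, and for $g_p=1$ only $n=1$ contributes. So $\varphi$ is an eigenvector for $\cH$, and its eigensystem $\phi$ has $\phi(U_t)=\chi(t)^{-1}$. This gives the stated slopes.

\emph{The eigensystem is classical.} By Kostant's theorem, $I(\chi)$ is a summand of $\h^1$ of the Borel stratum of the boundary, with coefficients in $V_\lambda^\vee$. Dually, $I(\chi)^\vee$ is a summand of the cohomology of this stratum with coefficients in $V_\lambda$. So are the inductions of the Weyl conjugates of its normalised inducing character. Up to sign, the real part of that character is $\frac12\big(w_\alpha(\lambda_1+\rho_H)+\lambda_2+\rho_H\big)$, which is far from the walls. Hence one conjugate lies in the region of absolute convergence of Eisenstein series. There, the Eisenstein series of a non-zero class represents a non-zero class \cite[4.11]{Sch}, so this conjugate embeds in the cohomology of $V_\lambda$. Conjugate inductions have the same eigensystems. By Poincar\'e duality, $\phi$ occurs in $\hc{\bullet}(V_\lambda^\vee)$.

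\emph{It also occurs in weight $\mu$.} Let $v^*\neq0$ be a functional on $V_\mu^{L_Q}$ with $v^*(bv)=\mu(b)v^*(v)$ for $b\in B^-$. Let $\mathcal F$ be the space of right $K$-equivariant maps $\cG(\bA_f)\to\D_\mu$. Define $\Phi\in\mathcal F$ by
\[
\Phi(g)(f)=\varphi(g)\,v^*(f(g_p))\ \text{ if }g_p\in\Omega,\qquad\Phi(g)=0\ \text{ otherwise}.
\]
Then $\Phi$ is left $\mathcal B(\Q)$-invariant, and is an eigenvector with eigensystem $\phi$. Let $r$ be the rank of $H$, and let $\mathrm{St}\subset\Z[\cG(\Q)/\mathcal B(\Q)]$ be the Steinberg module. By Borel--Serre \cite{BS},
\[
\hc{r}(\D_\mu)=\Hom_{\cG(\Q)}(\mathrm{St},\mathcal F),
\]
so $\Phi$ defines a class in $\hc{r}(\D_\mu)_\phi$. Its value on the standard apartment, at $g=1$, is $\sum_{w\in W_H}(-1)^{l(w)}\Phi(w^{-1})$. The term with $w=1$ is non-zero. As $\lambda_2$ is regular, the terms have distinct weights for the torus of the second factor. So the class is non-zero.

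\emph{It is critical.} Let $w\in W^Q\setminus\{1,w_\alpha\}$, and let $\alpha_1$ be as in Lemma \ref{weyl}. If $\alpha_1=\alpha$, take $t\in T^{++}$. Otherwise take $t\in T^+$ with $v_p(\alpha(t))=0>v_p(\alpha_1(t))$. In both cases $v_p(\phi(U_t))<v_p((w*\lambda)(t))$, so $w$ does not contribute to Proposition \ref{bgg}. We are left with a long exact sequence
\[
\cdots\to\hc{i}(\D_\mu)_\phi\to\hc{i}(\D_\lambda)_\phi\xrightarrow{\rho_\lambda}\hc{i}(V_\lambda^\vee)_\phi\to\hc{i+1}(\D_\mu)_\phi\to\cdots .
\]
Since $\hc{r}(\D_\mu)_\phi\neq0$, the map $\rho_\lambda$ is not bijective in all degrees.
\end{proof}

In this example the compactly supported cohomology vanishes below degree $r$, so it is injectivity that fails in degree $r$.

\subsection{Vanishing for Shimura varieties}
For the rest of this section, $\cG$ underlies a Shimura datum of dimension $d$. Let $\widetilde\h^i$ be the completed cohomology of the Shimura variety of tame level $K^p$, with coefficients in $L$. Let $R'\subset R$ be the set of roots in factors of type $B_n$ or $C_n$, $n\geq2$. Under the Harish-Chandra isomorphism, the $W$-invariant polynomial
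\[
\theta\longmapsto\prod_{\beta\in R}\big(\langle\theta,\beta^\vee\rangle-1\big)\prod_{\beta\in R'}\big(\langle\theta,\beta^\vee\rangle-2\big)
\]
corresponds to an element $z$ of the centre of $U(\fg)$. The polynomial is even, so $z$ is fixed by the antipode.

\begin{theorem}[{Lan--Pan \cite[\S1.1]{LP}}]\label{LPthm}
For $i<d$, a power of $z$ kills the locally analytic vectors of $\widetilde\h^i$.
\end{theorem}

They prove this for the ideal of the locus of infinitesimal characters that are not sufficiently regular in their sense. Our $z$ vanishes on that locus.

Let $\overline J$ be the quotient of $J$ by the closure of $Z(K)$. Let $D(\overline J)$ be its algebra of locally analytic distributions, in which the image of $z$ is central.

\begin{proposition}\label{vanish}
Let $M$ be any $D(\overline J)$-module on which $z$ is invertible. Then $\h^i(M)=0$ for $i<d$, and $\hc{i}(M)=0$ for $i>d$.
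\end{proposition}
\begin{proof}
As $K$ is sufficiently small, each connected component of $S_K$ maps isomorphically to one of the Shimura variety. So we may work on the latter.

Let $\Lambda=\cO_L[\![\overline J]\!][1/p]$, and let $C_\bullet$ be the Borel--Serre chain complex with coefficients in $\Lambda$. Its terms are finite free, and its homology is the continuous dual of $\widetilde\h^\bullet$ \cite{CE}. The ring $D(\overline J)$ is flat over $\Lambda$, and $D(\overline J)\otimes_\Lambda\Pi'$ is the dual of $\Pi^{\mathrm{la}}$ for any admissible Banach representation $\Pi$ \cite[Thms.\ 5.2, 7.1]{ST}. So by Theorem \ref{LPthm}, the complex
\[
P_\bullet=D(\overline J)[1/z]\otimes_\Lambda C_\bullet
\]
is exact in degrees less than $d$. It is a complex of free modules in non-negative degrees, so it is split exact there. Hence it remains exact there after applying any additive functor.

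Inversion on $\overline J$ exchanges left and right modules and fixes $z$. Applying $\Hom(-,M)$ and $M\otimes-$, we deduce that $\h^i(M)$ and $\h_i(M)$ vanish for $i<d$. Finally, $\h_i(M)\cong\hc{2d-i}(M)$ by Poincar\'e duality.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Each $\A_{w*\lambda}$ is a locally analytic representation of $\overline J$ with the same infinitesimal character as $V_\lambda$. So $\D_{w*\lambda}$ is a $D(\overline J)$-module, on which $z$ acts by the value of the above polynomial at $\lambda+\rho$. This value is non-zero, because $\lambda$ is sufficiently regular. Continuous $J$-equivariant maps are $D(\overline J)$-linear. Thus Proposition \ref{vanish} applies to the $\D_{w*\lambda}$, to $V_\lambda^\vee$, and to kernels and cokernels of such maps between them.

(i) Let $M$ be the kernel of the surjection $\D_\lambda\to V_\lambda^\vee$. The cokernel of $\rho_\lambda$ in degree $d$ embeds in $\hc{d+1}(M)$, which is zero.

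(ii) Take $?=\mathrm c$ in Proposition \ref{bgg}. We have $E_1^{-j,i}=0$ for $i>d$. So the only term of total degree $d$ is $E_1^{0,d}$, and the only differential that can reach it comes from $E_1^{-1,d}$. Hence $\hc{d}(V_\lambda^\vee)_\phi=\coker\Theta$.

(iii) For $M=\D_\lambda$ or $V_\lambda^\vee$, the hypothesis gives $\hc{\bullet}(M)_\phi=\h^\bullet(M)_\phi$. By Proposition \ref{vanish}, these groups are concentrated in degree $d$. The first claim now follows from (ii).

Let $Q$ be a Borel. On $\hc{d}(\D_{w_\alpha*\lambda})_\phi$, the map $\Theta$ factors through $\h^d(\D_{w_\alpha*\lambda})_\phi$. So $\Theta=0$ if the latter groups all vanish.

Conversely, suppose $\phi$ is non-critical. Up to a non-zero scalar, $\Theta_\alpha$ is the transpose of a power of the derivation of $C^{\mathrm{la}}(N_0,L)$ given by a root vector for $\alpha$. This derivation is surjective on the dense subspace of locally polynomial functions, so $\Theta_\alpha$ is injective. Since $\h^{d-1}(\coker\Theta_\alpha)=0$, the group $\h^d(\D_{w_\alpha*\lambda})_\phi$ injects into $\h^d(\D_\lambda)_\phi$. Its image is killed by $\rho_\lambda$, so it is zero.\qed

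\begin{example}\label{nonreg}
Let $S_K=S\times S$, where $S$ is a compact Shimura curve whose group is $\GL_2$ at $p$. Take $Q=B_2\times\GL_2$, with $B_2$ a Borel, and $\lambda=0$. No non-zero locally analytic distribution on $\Z_p$ is invariant under an open subgroup, so $\h^0(S,\D_0)=0$. By the K\"unneth formula, the image of $\rho_0$ meets $\h^0(S,L)\otimes\h^2(S,L)$ trivially. Thus Theorem \ref{A}(i) fails in this weight.
\end{example}

\section{Families through critical points}\label{sec:families}
In this section $G$ is quasi-split, $J\subset J_Q$ and $N_0=N_Q(\Z_p)$, so that the families of \cite[\S3]{BW} are available. Eigensystems may take values in $\overline\Q_p$, which we identify with $\C$.

\subsection{Varying the weight}
Let $\phi$ have finite slope. Let $\mu$ be a weight, assumed dominant unless $Q$ is a Borel. Let $\nu$ be a character of $L_Q$ in the root lattice, and put $\nu_n=n!\,\nu$. Then $\mu+\nu_n\to\mu$ in the weight space for $Q$.

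A \emph{neighbourhood} $\cN$ of $\phi$ is a set of eigensystems $\psi$ defined by finitely many conditions $|\psi(h_j)-\phi(h_j)|<\epsilon$, with $h_j\in\cH$. When working with the $n$th weight, we twist the action of $\cH$ by replacing $U_t$ with $\nu_n(\zeta(t))^{-1}U_t$. A subscript $\cN$ then denotes the sum of the generalised eigenspaces for all $\psi\in\cN$.

\begin{lemma}\label{vary}
If $\cN$ is small enough, there is a perfect complex on a connected affinoid neighbourhood $\cU$ of $\mu$ with the following property. Its fibre at $\mu$ computes $\hc{\bullet}(\D_\mu)_\phi$, and for $n\gg0$ its fibre at $\mu+\nu_n$ computes $\hc{\bullet}(\D_{\mu+\nu_n})_{\cN}$. In particular these have the same Euler characteristic, and in each degree the first has dimension at least that of the second.
\end{lemma}
\begin{proof}
Fix $t\in T^{++}$. Over some $\cU$, the complex of distributions has a slope $\leq h$ summand, where $h$ is the slope of $\phi$. This summand is perfect and commutes with specialisation (\cite[\S3.5]{BW}, \cite[\S3.1]{Han}). We multiply the operators $U_{t'}$ of \cite{BW} by the constants $\mu(\zeta(t'))$. By \S\ref{sec:dist}, the resulting action of $\cH$ specialises to ours at $\mu$, and to the twisted action at $\mu+\nu_n$.

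Up to homotopy, $\cH\otimes\cO(\cU)$ acts on the summand through a finite $\cO(\cU)$-algebra $\mathbb T$. Take $\cN$ so small that all its elements have slope $h$, and it contains no point of $\mathbb T$ above $\mu$ except possibly $\phi$. After shrinking $\cU$, we have $\mathbb T=\prod_\psi\mathbb T_\psi$, indexed by the points $\psi$ above $\mu$. We may also assume that $h_j-\psi(h_j)$ has spectral norm less than $\epsilon$ on $\mathbb T_\psi$. The points of $\mathbb T$ in $\cN$ are then exactly those of $\mathbb T_\phi$, so the summand cut out by $\mathbb T_\phi$ is the required complex. The last assertion follows by semicontinuity.
\end{proof}

\begin{corollary}\label{families}
In Theorem \ref{A}(iii), suppose $\phi$ occurs in $\hc{\bullet}(V_\lambda^\vee)$. Then $\phi$ gives a point of the $Q$-parabolic eigenvariety, and each component through this point has the dimension of the weight space. If $\nu$ is the sum of the roots in $N_Q$, then for $\cN$ small and $n\gg0$ we have
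\[
\dim\ker(\rho_\lambda)_\phi=\dim\hc{d}(V_{\lambda+\nu_n}^\vee)_{\cN}-\dim\hc{d}(V_\lambda^\vee)_\phi .
\]
Thus $\phi$ is $Q$-non-critical if and only if these two classical multiplicities agree.
\end{corollary}
\begin{proof}
By Theorem \ref{A} and its proof, $\hc{\bullet}(\D_\lambda)_\phi$ is non-zero and concentrated in degree $d$. So near $\lambda$, the complex of Lemma \ref{vary} is a non-zero free module placed in degree $d$. The local Hecke algebra acts faithfully on it, which gives the first claim. For $n\gg0$, Theorem \ref{D}(i) applies to every $\psi\in\cN$ in weight $\lambda+\nu_n$. Hence the free module has rank $\dim\hc{d}(V_{\lambda+\nu_n}^\vee)_{\cN}$. The formula follows from the surjectivity of $\rho_\lambda$.
\end{proof}

\subsection{Avoiding the boundary}
Suppose now that $\cG^{\mathrm{der}}(\R)$ has discrete series. Let $\ell\neq p$ be a prime where $\cG$ is split and $K$ is hyperspecial, and let $X_\bullet$ be the cocharacter lattice of a split maximal torus at $\ell$. The Satake isomorphism identifies $\cH_\ell\otimes\C$ with $\C[X_\bullet]^W$. So an eigensystem $\psi$ gives a character $\chi_\psi:X_\bullet\to\C^\times$, well-defined up to $W$.

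\begin{lemma}\label{boundary}
There are an integer $e\geq1$ and a finite $W$-stable set $Y\subset X_\bullet$, contained in $e$ times the convex hull of the coroots, with the following property. For any weight $\mu$, put
\[
P_\mu=\prod_{y\in Y}\prod_{\gamma\in R}\Big([y]-\ell^{\,e\langle\mu+\rho,\gamma^\vee\rangle}\Big)\in\cH_\ell .
\]
If $\mu$ is dominant and $\psi$ occurs in $\h^\bullet_\partial(V_\mu^\vee)$, then $\psi(P_\mu)=0$. If $S_K$ is compact, we may take $Y=\varnothing$.
\end{lemma}
\begin{proof}
We use the Borel--Serre stratification, Kostant's theorem and induction on the rank. These show that $\psi|_{\cH_\ell}$ is induced from the interior cohomology of the Levi $\cM$ of a proper standard parabolic $\Q$-subgroup. Interior cohomology is represented by square-integrable automorphic forms. So there are a unitary automorphic representation $\sigma$ of $\cM(\bA)$ and an element $\xi\in\Hom_\Q(\cM,\mathbb G_m)\otimes\R$ such that:
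\begin{itemize}
\item $\psi|_{\cH_\ell}$ is the eigensystem of the normalised induction of $(\sigma\otimes|\xi|)_\ell$;
\item the level of $\sigma$ is bounded in terms of $K$;
\item $\sigma_\infty$ is cohomological on the derived group, and the infinitesimal character of $(\sigma\otimes|\xi|)_\infty$ lies in $\pm W(\mu+\rho)$.
\end{itemize}

Let $\mathfrak h$ be a fundamental Cartan subalgebra of $\mathrm{Lie}\,\cM(\R)$, with split part $\mathfrak a$. The infinitesimal character of $\sigma_\infty$ has a representative $\theta$ that vanishes on $\mathfrak a$. On the derived algebra this holds because $\sigma_\infty$ is unitary and cohomological \cite[II.6.12]{BoW}. On the central part of $\mathfrak a$ it holds because $\theta$ is both real and imaginary there.

Now $\mathfrak h$ is also a Cartan subalgebra for $\cG(\R)$, and it is not compact modulo the centre. As there are discrete series, it is not fundamental for $\cG(\R)$. It therefore has a real root $\beta$. Since $\beta^\vee\in\mathfrak a$, there is $\gamma\in R$ with
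\[
\langle\xi,\beta^\vee\rangle=\langle\theta+\xi,\beta^\vee\rangle=-\langle\mu+\rho,\gamma^\vee\rangle .
\]
Conjugate $\beta^\vee$ under $\cM(\C)$ into a fixed maximal $\Q$-torus of $\cM$. Let $\eta$ be its average under the finite group generated by the Galois action and the Weyl group of $\cM$. Then $\eta$ is a rational cocharacter of the split centre $A_{\cM}$. It lies in the convex hull of the coroots, and $\langle\xi,\eta\rangle=\langle\xi,\beta^\vee\rangle$. Only finitely many $\eta$ arise.

The central character of $\sigma$ is trivial on $A_{\cM}(\R)^\circ$ and has bounded conductor, so it has bounded order on $A_{\cM}(\bA)$. Take $e$ sufficiently divisible, independently of $\mu$ and $\psi$. Then $y=e\eta$ is integral, and $y(\ell)$ acts on $(\sigma\otimes|\xi|)_\ell$ by $\ell^{\,e\langle\mu+\rho,\gamma^\vee\rangle}$. This scalar is the value of $\chi_\psi$ at a conjugate of $y$ in $X_\bullet$. Let $Y$ consist of all such conjugates.
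\end{proof}

\begin{lemma}\label{noneis}
Under the hypotheses of Theorem \ref{B}, we can choose $\ell$ so that $\phi(P_\lambda)\neq0$.
\end{lemma}
\begin{proof}
In case (c), $P_\lambda=1$. In case (b), $|\chi_\phi(y)|=1$ for all $y\in Y$, whereas $\langle\lambda+\rho,\gamma^\vee\rangle\neq0$.

In case (a), take any $\ell$. A cuspidal representation is unitary up to twist, so its spherical function at $\ell$ is bounded after twisting. By \cite[Thm.\ 4.7.1]{Mac}, the restriction of $\log_\ell|\chi_\phi|$ to the span of the coroots lies in the convex hull of $W\rho$. So $\big|\log_\ell|\chi_\phi(y)|\big|\leq e(h_G-1)$ for $y\in Y$. On the other hand, $|\langle\lambda+\rho,\gamma^\vee\rangle|\geq h_G$ for all $\gamma\in R$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
For $w\in W$, put
\[
m(w)=\sum_i(-1)^{i-d}\dim\hc{i}(\D_{w*\lambda})_\phi .
\]

\begin{proposition}\label{positive}
Let $w\in W$, and let $\nu$ be a dominant element of the root lattice, with stabiliser $W_\nu\subset W$. Suppose $\mu_n=w*\lambda+\nu_n$ is regular dominant for $n\gg0$. Then for $\cN$ small and $n\gg0$,
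\[
\sum_{u\in W_\nu}(-1)^{l(u)}m(uw)=\dim\hc{d}(V_{\mu_n}^\vee)_{\cN}\ \geq\ 0 .
\]
\end{proposition}
\begin{proof}
We apply Proposition \ref{bgg} in weight $\mu_n$, noting that $u*\mu_n=uw*\lambda+u\nu_n$. Fix $t\in T^{++}$.

If $u\notin W_\nu$, then $\nu-u\nu$ is a non-empty sum of positive roots. By Lemma \ref{slope}, the twisted $U_t$ has slopes at least
\[
v_p\big((uw*\lambda)(t)\big)+n!\,v_p\big((u\nu-\nu)(t)\big)
\]
in weight $u*\mu_n$. This tends to infinity, so such $u$ contribute nothing to the $\cN$-part for $n\gg0$. If $u\in W_\nu$, then by Lemma \ref{vary} the group $\hc{\bullet}(\D_{u*\mu_n})_{\cN}$ has Euler characteristic $(-1)^dm(uw)$. Hence the left-hand side equals
\[
\sum_i(-1)^{i-d}\dim\hc{i}(V_{\mu_n}^\vee)_{\cN}.
\]

We have $P_{\mu_n}\to P_{w*\lambda}=P_\lambda$ $p$-adically, inside a fixed finite-dimensional subspace of $\cH_\ell$. By Lemma \ref{noneis}, for $\cN$ small and $n\gg0$ we therefore have $\psi(P_{\mu_n})\neq0$ for all $\psi\in\cN$. Lemma \ref{boundary} then gives $\hc{\bullet}(V_{\mu_n}^\vee)_{\cN}=\h^\bullet(V_{\mu_n}^\vee)_{\cN}$. In regular weight, $\h^i$ vanishes for $i<d$ by Li--Schwermer \cite[\S5]{LS}, and dually $\hc{i}$ vanishes for $i>d$. So only $i=d$ contributes.
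\end{proof}

We apply this with three choices of $\nu$.

First, taking $\nu$ regular gives $m(w)\geq0$ for all $w$.

Second, let $\alpha\in\Delta$ satisfy $l(w_\alpha w)>l(w)$. Then $w^{-1}\alpha$ is positive, and regularity of $\lambda$ gives
\[
\langle w*\lambda,\alpha^\vee\rangle=\langle\lambda+\rho,w^{-1}\alpha^\vee\rangle-1\geq1 .
\]
We may therefore take $\nu$ orthogonal to $\alpha^\vee$ and positive on the other simple coroots. Then $W_\nu=\{1,w_\alpha\}$, and we get $m(w)\geq m(w_\alpha w)$. By induction on the length,
\begin{equation}\label{monotone}
m(1)\geq m(w)\geq0\qquad\text{for all }w\in W .
\end{equation}

Third, taking $w=1$ and $\nu=0$ gives
\[
\sum_{u\in W}(-1)^{l(u)}m(u)=\dim\hc{d}(V_\lambda^\vee)_\phi .
\]
The right-hand side is positive: $\phi$ occurs in the cohomology, and by the proof above it is interior and occurs only in degree $d$. So some $m(u)$ is non-zero, and \eqref{monotone} forces $m(1)>0$.

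Finally, let $\nu$ be regular. By Lemma \ref{vary}, Theorem \ref{D}(i) and Proposition \ref{positive}, for $n\gg0$ we have
\[
\dim\hc{d}(\D_\lambda)_\phi\geq\dim\hc{d}(\D_{\lambda+\nu_n})_{\cN}=\dim\hc{d}(V^\vee_{\lambda+\nu_n})_{\cN}=m(1)>0 .
\]
The complex of Lemma \ref{vary} has non-zero Euler characteristic, so its cohomology is supported on all of $\cU$. Thus some component of the corresponding piece of the eigenvariety surjects onto $\cU$. This component contains $\phi$, the only point of that piece above $\lambda$.\qed

\section{Lifting almost all classes}
Let $\cG$ be semisimple of dimension $g$. Let $\fg_0\subset\fg$ be the $\cO_L$-span of a Chevalley basis $x_1,\dots,x_g$. Choose a uniform open normal subgroup $J'\subset J$ with $\log J'\subset p^2\fg_0$. Then $\Lambda=\cO_L[\![J']\!][1/p]$ is a Noetherian domain, so it has a skew field of fractions.

\begin{lemma}\label{count}
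If $0\neq\delta\in\Lambda$, then $\sum_{|\lambda|\leq x}\dim V_\lambda\cdot\dim\coker(\delta|V_\lambda)=O(x^{g-1})$.
\end{lemma}
\begin{proof}
Let $\widehat U$ be the $p$-adic completion of $U(\fg_0)$. The exponential gives a homomorphism $\Lambda\to\widehat U[1/p]$, compatible with the actions on each $V_\lambda$. It is injective, because matrix coefficients are dense in the continuous functions on $J'$. Let $\varpi$ be a uniformiser of $L$, with residue field $k$. After scaling, $\delta$ lies in $\widehat U$ and has non-zero image in $U(\fg_0/\varpi)$. Let $s\in k[x_1,\dots,x_g]$ be the symbol of this image.

Let $\mathcal R$ be the image of $\widehat U$ in $\prod_{|\lambda|\leq x}\mathrm{End}(V_\lambda)$. It is a full lattice, by the density theorem. The sum in the lemma is the rank of $\mathcal R/\delta\mathcal R$, so it is at most $\dim_k\mathcal R/(\varpi\mathcal R+\delta\mathcal R)$.

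On these $V_\lambda$, each $x_i$ is either nilpotent of order $O(x)$, or semisimple with integer eigenvalues of size $O(x)$. So in $\mathcal R$, each $x_i$ satisfies a monic integer polynomial of some degree $n=O(x)$. Passing to associated graded spaces, the sum is at most
\[
\dim_kk[x_1,\dots,x_g]/(s,x_1^n,\dots,x_g^n)\leq\deg(s)\,n^{g-1}.
\]
Here we have counted the monomials not divisible by the leading monomial of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The cohomology at level $K$ consists of the $J/J'$-invariants of that at level $K^pJ'$. So it suffices to bound the cokernel at the latter level, with the same coefficients. Both $\D_\lambda$ and $V=V_\lambda^\vee$ are right $\Lambda$-modules.

Fix a degree. The differential acts on row vectors of some length $r$ by a matrix $\partial$ over $\Lambda$, which is independent of $\lambda$. Over the skew field of fractions, choose a matrix $E$ with $\partial E\partial=\partial$. Choose non-zero $\delta,\varepsilon\in\Lambda$ such that $\pi=\delta(1-\partial E)$ and $E'=E\varepsilon$ have entries in $\Lambda$. Then
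\[
\pi\partial=0,\qquad\pi\varepsilon=\delta\varepsilon-\delta\partial E'.
\]
By the first identity, every element of $V^r\pi$ is the image of a cocycle in $\D_\lambda^r$. By the second, if $c=c'\delta$ is a cocycle, then $(c-c'\pi)\varepsilon=0$. So in this degree, the cokernel of $\rho_\lambda$ has dimension at most
\[
r\dim\coker(\delta|V)+r\dim\ker(\varepsilon|V).
\]
These two dimensions equal those of the cokernels of $\delta$ and $\varepsilon$ on $V_\lambda$. By Lemma \ref{count}, the numerator in Theorem \ref{C} is $O(x^{g-1})$.

As $\cG(\R)$ has discrete series, the Euler characteristic of $S_K$ is non-zero \cite{Har}. Hence $\dim\hc{\bullet}(V_\lambda^\vee)\geq\dim V_\lambda$. By Weyl's dimension formula, the denominator is at least a positive constant times $x^g$.
\end{proof}

\end{document}
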